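\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\newtheorem{thrm}{Theorem}
\newtheorem{corollary}[thrm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}[thrm]
\DeclareMathOperator{\crad}{cr}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\sym{\mathcal{S}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\def\vv{\mathbf{v}}

\title{Sets of permutations with covering radius $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,2)$ be the least size of a set $S$ of permutations of
$\{1,\dots,n\}$ such that every permutation agrees with some member of $S$ in
at least two positions. K\'ezdy and Snevily conjectured that $f(n,2)=n$ for
even $n$ and $f(n,2)>n$ for odd $n$. The published bounds are
$3n/4<f(n,2)\le n+O(\log n)$.

We prove that
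\[n\le f(n,2)\le n+3\]
for all large $n$. The upper bound holds for every $n\ge2$ and is attained when
$n=3$. The lower bound comes from a stability theorem: for large $n$, every such
$S$ has at least $n+\kappa\nu$ members, where $\kappa>0$ is an absolute constant
and $\nu$ is the largest number of positions in which one permutation differs
from all members of $S$. Hence the sets of size $n$ are exactly the latin squares
without transversals, and for each large odd $n$ the K\'ezdy-Snevily Conjecture
is equivalent to Ryser's Conjecture.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $\sym_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. The Hamming
distance between two permutations counts the positions where they differ. The
\emph{covering radius} $\crad(S)$ of $S\subseteq\sym_n$ is the least $r$ such
that every permutation is within distance $r$ of a member of $S$. Following
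Cameron and Wanless \cite{CW05}, we write $f(n,s)$ for the least size of a set
$S$ with $\crad(S)\le n-s$.

The case $s=2$ is tied to latin squares. A \emph{transversal} of a latin square
of order $n$ is a set of $n$ cells with distinct rows, columns and symbols, and
a \emph{near transversal} is such a set of $n-1$ cells. The next two conjectures
are associated with Ryser and with Brualdi and Stein, respectively; see
\cite{Wan11} for their history.

\begin{conj}\label{c:Ryser}
If $n$ is odd, then every latin square of order $n$ has a transversal.
\end{conj}

\begin{conj}\label{c:Brualdi}
For all $n$, every latin square of order $n$ has a near transversal.
\end{conj}

Montgomery \cite{Mon23} proved Conjecture~\ref{c:Brualdi} for large $n$, while
Conjecture~\ref{c:Ryser} is open. The rows of a latin square have covering
radius at most $n-2$ exactly when the square has no transversal \cite{CW05}.
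Cyclic groups therefore show that $f(n,2)\le n$ for even $n$. Both conjectures
would follow from this one, due to K\'ezdy and Snevily (see \cite{CW05}).

\begin{conj}\label{cj:KS}
We have $f(n,2)=n$ for even $n$ and $f(n,2)>n$ for odd $n$.
\end{conj}

Cameron and Wanless \cite{CW05} proved that
$\lfloor n/2\rfloor+2\le f(n,2)\le4n/3+O(1)$. Wanless and Zhang \cite{WZ13}
lowered the upper bound to $n+O(\log n)$, and to $n+2$ for multiples of $3$.
Hendrey and Wanless \cite{HW20} raised the lower bound to $f(n,2)>3n/4$.

We determine $f(n,2)$ to within $3$ for all large $n$. In \S\ref{s:upper} we
show that $f(n,2)\le n+3$ for every $n\ge2$. In \S\ref{s:hyp} we prove a matching
theorem for hypergraphs. We use it in \S\ref{s:lower} to prove
Theorem~\ref{t:lower}, which says that for large $n$ a set of $n+t$ permutations
with covering radius at most $n-2$ has $t\ge0$, and is transitive apart from
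$O(t)$ positions and values. For large $n$ this proves
Conjecture~\ref{cj:KS} when $n$ is even, and reduces it to
Conjecture~\ref{c:Ryser} when $n$ is odd (Corollary~\ref{cy:main}). We do not
prove Conjecture~\ref{c:Ryser}.

\section{An upper bound on $f(n,2)$}\label{s:upper}

We view a permutation $p$ as the set of cells $(i,p(i))$ of an $n\times n$
array. A \emph{line} is a row or column. A \emph{matching} is a set of cells with
no two on a line, and it is \emph{perfect} if it has $n$ cells. Every matching
extends to a permutation.

The proof below sums a function over the cells of a permutation, as in the
$\Delta$-lemma for latin squares (see \cite{Wan11}), and combines a congruence
with an inequality. The array that we use is essentially an improper latin
square in the sense of \cite{JM96}.

\begin{thrm}\label{t:upper}
$f(n,2)\le n+3$ for all $n\ge2$.
\end{thrm}

\begin{proof}
We may assume that $n=2m-1$ with $m\ge2$. Give the rows the \emph{levels}
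$0,1,1,2,2,\dots,m-1,m-1$, and do the same for the columns. In a cell whose row
and column have levels $x$ and $y$, write the entry
\[
z=\begin{cases}
1&\text{if }x+y=0,\\
0&\text{if }x+y=1,\\
m+1-x-y&\text{if }2\le x+y\le m,\\
0\ \text{ or }\ m-1&\text{if }x+y=m+1,\\
2m-x-y\ \text{ or }\ 2m+1-x-y&\text{if }x+y\ge m+2.
\end{cases}
\]
In the last two cases the cells with levels $x,y$ form a $2\times2$ block, and we
write each of the two entries on one diagonal of the block. All entries lie in
$\{0,\dots,m-1\}$.

Fix $z\in[m-1]$. In a row of level $x\ge1$, the entry $z$ occurs in every column
of level $m+1-x-z$, in one column of level $2m-x-z$ and in one column of level
$2m+1-x-z$, whenever these levels exist. If $x+z\le m$, only the first exists. If
$x+z=m+1$, the first is level $0$ and the third does not exist. If $x+z\ge m+2$,
the first does not exist. So $z$ occurs at most twice in the row. In the row of
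level $0$, the entry $1$ occurs once and every other entry occurs twice. The same
holds for columns. Hence the cells with entry $z$ form a bipartite graph of
maximum degree at most $2$, and can be split into two matchings.

The cells with entry $0$ consist of a matching $P$ on the lines of level at least
$2$, together with the four cells with $x+y=1$. Two of these four are in the row
of level $0$ and two are in the column of level $0$. Adding one of each kind to
$P$ gives four matchings. Any two cells with entry $0$ that are not on a common
line lie together in one of them.

Extend our $2(m-1)+4=n+3$ matchings to permutations. Suppose that some permutation
$\rho$ meets each of them at most once. Then $\rho$ contains the entry $0$ at most
once and each other entry at most twice, so its entries are exactly
$0,1,1,\dots,m-1,m-1$. Define the \emph{value} of a cell to be $x+y+z-(m+1)$. The
total value of $\rho$ is
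\begin{equation}\label{e:total}
3m(m-1)-(m+1)(2m-1)=m^2-4m+1.
\end{equation}
The five cells with $x+y\le1$ have value $-m$. Any two of them share a line or both
have entry $0$, so $\rho$ contains at most one. Every other cell has value $0$,
$m-1$ or $m$. Reducing \eqref{e:total} modulo $m$ shows that the number of cells of
$\rho$ with value $m-1$ is congruent to $-1$, and hence is at least $m-1$. So the
total value is at least $(m-1)^2-m=m^2-3m+1$, contradicting \eqref{e:total}.
\end{proof}

Since $f(3,2)=6$, the constant $3$ cannot be lowered in a bound valid for all $n$.

\section{Matchings in dense linear hypergraphs}\label{s:hyp}

In this section $H$ is a hypergraph with parts $V_1,V_2,V_3$, each edge having one
vertex in each part. We assume that $H$ is \emph{linear}, meaning that two vertices
lie in at most one edge. A vertex set is \emph{balanced} if it meets the parts
equally, and \emph{matchable} if it is a union of disjoint edges. From now on
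$\delta=10^{-5}$.

\begin{thrm}\label{t:hyp}
Let $N$ be sufficiently large and let $H$ have minimum degree at least
$(1-\delta)N$. Let $x,x'$ be distinct vertices in one part and let
$i,j\in\{1,2,3\}$, possibly equal. Suppose that deleting $x$, a further vertex of
$V_i$ and a further vertex of $V_j$ leaves $N$ vertices in each part. If
$T\subseteq V_i$ and $|T|\ge N/25$, then $H$ has a matching of size $N$ that misses a
vertex of $T$ and at least one of $x,x'$.
\end{thrm}

Related results under pseudorandomness hypotheses appear in \cite{BMMP26,Mon23}.
Our strategy is that of Montgomery \cite{Mon23}: we absorb pairs that form an edge
with a fixed vertex, and use such pairs to shrink the uncovered set. We find the
absorbers by Janzer's method of counting closed walks \cite{Jan23}. We need two known
results.

\begin{enumerate}[(A)]
\item (Molloy and Reed \cite{MR00}.) The edges of a linear $3$-uniform hypergraph of
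maximum degree $\Delta$ can be partitioned into $\Delta+O(\Delta^{2/3}\log^4\Delta)$
matchings.
\item (Montgomery \cite[Lemma~2.8]{Mon14}.) For large $g$ there is a bipartite graph of
maximum degree at most $40$, with classes $X$ and $Y\cup Z$, where $|X|=3g$ and
$|Y|=|Z|=2g$, that has a perfect matching between $X$ and $Y\cup Z'$ for every
$Z'\subseteq Z$ of size $g$.
\end{enumerate}

We prove Theorem~\ref{t:hyp} through five claims. Write $u*v$ for the third vertex of
the edge through $u$ and $v$, if there is one. Each part has at most $N+3$ vertices.
So for fixed $u$, the map $v\mapsto u*v$ is injective, and is undefined on at most
$2\delta N$ vertices of each other part.

\begin{claim}\label{nibble}
If $U$ is balanced, with $N'\ge0.9N$ vertices in each part, then $H[U]$ has a matching
of size at least $N'-N^{3/4}$.
\end{claim}

\begin{proof}
We first show that every spanning subgraph of $H[U]$ with minimum degree at least
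$2N'/3$ has a fractional perfect matching. If not, Farkas' lemma gives vertex weights
$p$ with $p(e)\ge0$ for each edge $e$ and $p(U)<0$. After subtracting the minimum in
each part, we have $p\ge0$, each part has a vertex of weight $0$, and for some
$\theta>0$ we have $p(e)\ge\theta$ for all $e$ and $p(U)<\theta N'$. The edges at a
vertex of weight $0$ show that the other two parts have total weight at least
$2\theta N'/3$. Adding three such inequalities gives $p(U)\ge\theta N'$, a
contradiction.

Let $K=\lfloor N/10\rfloor$. The minimum degree of $H[U]$ is at least
$2N'-N-3\delta N\ge2N'/3+K$. So we can choose $K$ fractional perfect matchings in turn,
each avoiding the edges whose accumulated weight is at least $1$. Their sum $y$ has
$y(e)\le2$ for every $e$. Keep each edge independently with probability $y(e)/2$. By
Chernoff's bound, in some outcome all degrees are within $\sqrt N\log N$ of $K/2$. The
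largest matching supplied by (A) then has $N'-O(N^{2/3}\log^4N)$ edges.
\end{proof}

A \emph{switcher} for two vertex sets $A,B$ is a set $W$, disjoint from both, such that
$W\cup A$ and $W\cup B$ are matchable. A \emph{frame} is a tuple of eleven distinct
vertices $r,r',\rho\in V_1$, $c,c',\gamma\in V_2$ and $a,s,s',t,t'\in V_3$ such that
\[arc,\quad ar'c',\quad r\gamma s,\quad r'\gamma s',\quad\rho ct,\quad\rho c't'\]
are edges. Its \emph{interior} $\{a,r,r',c,c',\rho,\gamma\}$ is a switcher for $\{s,t\}$
and $\{s',t'\}$. Put $k=1000$. The frame is \emph{good} if, for every set $F$ of at most
$N^{0.995}$ vertices, there is a switcher for $\{s,t\}$ and $\{s',t'\}$ of size at most
$18k$ that avoids $F$. Otherwise it is \emph{bad}.

\begin{claim}\label{frames}
There are $o(N^5)$ bad frames.
\end{claim}

\begin{proof}
Suppose that there are $\Omega(N^5)$. For each bad frame $e$, fix a set $F_e$ which shows
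that it is bad. Form a multigraph $\Gamma$ on $V_3\times V_3$ in which each bad frame is
an edge joining $(s,s')$ to $(t',t)$. Given either end of an edge, the frame is
determined by $(a,\rho,\gamma)$. Each of its nine other vertices is an injective function
of one of these three parameters when the other two are fixed. So each vertex $X$ of
$\Gamma$ has degree $O(N^3)$, and any vertex of $H$ outside $X$ lies in $O(N^2)$ of the
frames at $X$.

Let $w_l(X,Y)$ count the walks of length $l$ from $X$ to $Y$, and let
$h_l=\sum_{X,Y}w_l(X,Y)^2$ be the number of closed walks of length $2l$. This is the sum
of the $2l$-th powers of the eigenvalues of $\Gamma$, the largest of which is
$\Omega(N^3)$. By H\"older's inequality,
\[h_{k-1}\le|V(\Gamma)|^{1/k}h_k^{1-1/k}=O(N^{2/k-6})h_k.\]
Call a walk $X_0e_1X_1e_2\cdots$ \emph{faulty} if a vertex of the frame $e_1$ outside $X_1$
lies in $e_l$ or in $F_{e_l}$, for some $2\le l\le k+1$. Given $X_1e_2\cdots e_{k+1}$, only
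$O(N^{2.995})$ choices of $e_1$ make the walk faulty. Let $B$ be the number of faulty closed
walks of length $2k$. With sums taken over faulty walks of length $k+1$, we have
$B=\sum w_{k-1}(X_0,X_{k+1})$, and the Cauchy-Schwarz inequality gives
\[
B^2\le\Big(\sum w_k(X_1,X_{k+1})\Big)
\Big(\sum\frac{w_{k-1}(X_0,X_{k+1})^2}{w_k(X_1,X_{k+1})}\Big)
\le O(N^{2.995})h_k\cdot O(N^3)h_{k-1}=o(h_k^2).
\]
So some closed walk $X_0e_1X_1\cdots e_{2k}X_0$ has no faulty rotation or reflection. Its
$2k$ vertices and the $2k$ interiors of its frames are then pairwise disjoint subsets of
$V(H)$. Moreover, the union $W$ of $X_2,\dots,X_{2k-1}$ and the interiors of
$e_2,\dots,e_{2k}$ avoids $F_{e_1}$.

Write $X_l=(u_l,u_l')$, with indices modulo $2k$. The interior of $e_l$ is a switcher for
$\{u_{l-1},u_l'\}$ and $\{u_{l-1}',u_l\}$, whichever way $e_l$ is traversed. Using the first
set for all $l\ge2$, or the second for all $l\ge2$, shows that $W$ is a switcher for
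$\{u_1,u_0'\}$ and $\{u_1',u_0\}$. This contradicts the choice of $F_{e_1}$.
\end{proof}

By Claim~\ref{frames}, there is $a_3\in V_3\setminus\{x,x'\}$ such that all but $o(N)$ edges
through $a_3$ play the role of $arc$ in at most $\delta N^3$ bad frames. Call these edges
\emph{typical} for $a_3$. Choose $a_1\in V_1$ and $a_2\in V_2$ in the same way, permuting the
parts. Fix a matching $M_0$ of three edges that covers $a_1,a_2,a_3$ and avoids $x,x'$, and put
$Q=V(M_0)\cup\{x,x'\}$. A \emph{pair of type $l$} is a set of two vertices outside $Q$ that
forms a typical edge with $a_l$. Pairs of type $l$ are disjoint, and they cover all but
$3\delta N$ vertices of each part other than $V_l$.

\begin{claim}\label{gadget}
Let $p_1,\dots,p_d$ be pairs of one type, where $1\le d\le40$, and let $F$ be a set of
$O(N^{0.99})$ vertices containing them. There is a set $W$ of $O(1)$ vertices, disjoint from
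$F$, such that each $W\cup p_l$ is matchable.
\end{claim}

\begin{proof}
Say the type is $3$ and $p_l=\{r_l,c_l\}$. Choose $r',\rho\in V_1$ and $\gamma\in V_2$ uniformly
and independently, and put
\[c'=a_3*r',\quad s'=r'*\gamma,\quad t'=\rho*c',\quad s_l=r_l*\gamma,\quad t_l=\rho*c_l.\]
One of these is undefined with probability at most $166\delta$. With probability $o(1)$, two
of the named vertices coincide or a new one lies in $F$. One of the $d$ resulting frames is bad
with probability at most $40\delta$. Fix a choice for which none of this happens.

Choose disjoint switchers $W_l$ for $\{s_l,t_l\}$ and $\{s',t'\}$, of bounded size, avoiding $F$
and all the named vertices. Let $W$ consist of $\rho,\gamma,s',t'$ and all the sets
$W_l\cup\{s_l,t_l\}$. Then $W\cup p_l$ splits into the edges $r_l\gamma s_l$ and $\rho c_lt_l$,
the set $W_l\cup\{s',t'\}$, and the sets $W_h\cup\{s_h,t_h\}$ for $h\ne l$.
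\end{proof}

\begin{claim}\label{absorber}
For $l=1,2,3$ let $\F_l$ be a family of $\Theta(N^{0.99})$ pairs of type $l$, with all these pairs
disjoint, and let $0\le b_l\le|\F_l|/2$. There is a set $W$ of $O(N^{0.99})$ vertices, containing
these pairs and avoiding $Q$, that becomes matchable whenever $b_l$ pairs of $\F_l$ are deleted for
each $l$.
\end{claim}

\begin{proof}
For each $l$ take the graph in (B) with $g=|\F_l|-b_l$. Identify $\F_l$ with a subset of $Z$ and
discard the rest of $Z$. Identify $Y$ with $2g$ new pairs of type $l$, keeping all pairs disjoint.
Each vertex of $X$ now has between $1$ and $40$ neighbours. Apply Claim~\ref{gadget} to each such
neighbourhood in turn, avoiding $Q$ and everything chosen so far. Let $W$ be the union of all the
pairs and all the resulting sets. The perfect matchings in (B) give the required property.
\end{proof}

Let $z_1,\dots,z_5$ be distinct vertices other than $a_1,a_2,a_3$, with $z_4$ and $z_5$ in the same
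part. A \emph{reduction} of this tuple consists of $14$ disjoint pairs avoiding the tuple, two
\emph{outputs} $o\in T$ and $o'\in V_j$ among their vertices, and a matching. The matching must cover
exactly $z_1,z_2,z_3$, one of $z_4,z_5$, and the vertices of the pairs other than $o,o'$.

\begin{claim}\label{reduce}
Each such tuple has $\Omega(N)$ reductions whose pairs are all mutually disjoint. The number of pairs
of each type in these reductions depends only on the parts containing $z_1,\dots,z_5$.
\end{claim}

\begin{proof}
We use two operations. To \emph{split} $z$, take an edge $zuv$ and pairs $\{u,y\}$ and $\{v,y'\}$; the
results are $y$ and $y'$. We can prescribe any two different parts for the results. Indeed, if
$z\in V_3$, $u\in V_1$ and $v\in V_2$, use the types $(3,3)$, $(2,3)$ or $(3,1)$. The two pairs are
disjoint, because $y=v$ or $y'=u$ would force $z=a_3$. To \emph{merge} vertices $y,y'$ in different
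parts, take the edge $yy'w$ and the pair $\{w,y''\}$ with $y''$ in the part of $y$; the result is $y''$.

Split $z_l$ into $y_l$ and $y_l'$ for $l=1,\dots,4$, prescribing parts by a fixed rule so that
\[y_1\in V_i,\qquad y_2,y_3,y_4\notin V_i,\qquad y_4'\in V_j,\qquad y_1',y_2',y_3'\notin V_j.\]
Merge $y_1$ with $y_2$, the result with $y_3$, and that result with $y_4$, obtaining $o\in V_i$. Likewise
merge $y_4',y_3',y_2',y_1'$ in this order, obtaining $o'\in V_j$. This construction has $10$ edges and $14$
pairs, and is determined by $y_1,\dots,y_4$. A second version uses the same $y_1,\dots,y_4$ with $z_5$ in
place of $z_4$. The first chain of merges is common to both versions.

Choose $y_1,\dots,y_4$ uniformly and independently from their parts. Give the pairs used to split the
$l$-th vertex the \emph{scope} $\{l\}$. Give the pairs in the first chain the scopes
$\{1,2\},\{1,2,3\},\{1,2,3,4\}$, and those in the second chain $\{3,4\},\{2,3,4\},\{1,2,3,4\}$. A vertex of a
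pair depends only on the $y_l$ with $l$ in its scope, and is an injective partial function of each of them
when the others are fixed. This has three consequences.
\begin{itemize}
\item Each edge or pair fails to exist with probability at most $3\delta$. So both versions are defined
except with probability $144\delta$.
\item The probability that $o$ is defined and lies outside $T$ is at most $24/25+3/N$.
\item A pair contains a given vertex with probability $O(1/N)$, and two pairs with different scopes meet with
probability $O(1/N)$.
\end{itemize}
So for at least $N^4/30$ choices, both versions are defined, $o\in T$, all pairs avoid the tuple, and within
each version only the last pairs of the two chains can meet.

The two versions have different vertices $y_4'$. By injectivity, their second chains end in different pairs
of the same type, and these are disjoint. The last pair of the first chain cannot meet both. If it has their
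type then it meets a pair only by being equal to it, and otherwise only one of its vertices lies in a part
that they meet. So one version is a reduction.

We have $\Omega(N^4)$ reductions, and each vertex lies in the pairs of $O(N^3)$ of them. A greedy choice
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hyp}]
Independently give each vertex at most one of the labels $1,2,3$, each with probability $N^{-0.005}$. Let
$\F_l$ consist of the pairs of type $l$ with both vertices labelled $l$. All these pairs are disjoint. A
reduction uses only such pairs with probability $N^{-0.14}$. By Claim~\ref{reduce}, Chernoff's bound and a
union bound, we can fix the labels so that $|\F_l|=\Theta(N^{0.99})$ and every tuple has $\Omega(N^{0.86})$
reductions that use disjoint sets of pairs from $\F_1\cup\F_2\cup\F_3$.

Let $\ell$ be the least odd integer exceeding $N^{3/4}$. Consider a \emph{pool} of $\ell$ vertices from each
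part, avoiding $Q$ and the pairs in the $\F_l$. While the pool has at least five vertices, choose five with
the last two in the same part, and take a reduction of them whose pairs are unused. Replace the four covered
vertices of the pool by the two outputs. When three vertices remain, apply one last reduction to them, with
$z_4=x$ and $z_5=x'$. Only $O(N^{3/4})$ pairs are used, so a suitable reduction always exists. Choose the
parts of each tuple by a fixed rule depending only on the number of pool vertices in each part. Then the
number $b_l$ of pairs used from $\F_l$ does not depend on the initial pool. Take $W$ from
Claim~\ref{absorber} for these $b_l$, and put $U=V(H)\setminus(W\cup Q)$.

We check that $U$ is balanced. Let $\vv(A)\in\mathbb Z^3/\langle(1,1,1)\rangle$ record the sizes of the sets
$A\cap V_l$, so that $\vv$ vanishes on matchable sets. Let $\mathbf b$ be the sum of $\vv$ over the pairs
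used. Summing over the reductions in any run of the procedure gives
\[\vv(\{x\})+\mathbf b=\vv(\{o,o'\})=\vv(V(H)\setminus\{x'\}),\]
where $o,o'$ are the last outputs. Also $\vv(W)=\mathbf b$ by Claim~\ref{absorber}. Hence $\vv(U)=0$.

By Claim~\ref{nibble}, discarding edges if necessary, $H[U]$ has a matching that misses exactly $\ell$ vertices
in each part. Run the procedure with these as the pool. Now combine this matching, $M_0$, the matchings of the
reductions, and a perfect matching of $W$ with the used pairs deleted. The only uncovered vertices are one of
$x,x'$ and the last two outputs, one of which is in $T$.
\end{proof}

\section{A lower bound on $f(n,2)$}\label{s:lower}

We use the colouring of Hendrey and Wanless \cite{HW20}. Each member of $S\subseteq\sym_n$ puts its own colour
on its $n$ cells. The \emph{weight} $w(e)$ of a cell $e$ is its number of colours. The cell is \emph{blank},
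\emph{monochromatic} or \emph{polychromatic} according as its weight is $0$, $1$ or more. A matching is
\emph{light} if it has no polychromatic cell, and \emph{rainbow} if no colour is on two of its cells. Thus
$\crad(S)\le n-2$ exactly when there is no rainbow perfect matching.

Let $\nu(S)$ be the size of a largest matching of blank cells. By K\"onig's theorem, it is also the least number
of lines covering the blank cells. In particular, $\nu(S)=0$ exactly when $S$ is transitive.

\begin{thrm}\label{t:lower}
There is a constant $\kappa>0$ such that, for all sufficiently large $n$, every $S\subseteq\sym_n$ with
$\crad(S)\le n-2$ satisfies
\[|S|\ge n+\kappa\,\nu(S).\]
\end{thrm}

We again proceed through claims. Put $\eps=\delta^2/100$ and $\kappa=\eps/(200K)$, where $K\ge1$ is the absolute
constant in Claim~\ref{move}. Write $\nu=\nu(S)$ and suppose that $|S|<n+\kappa\nu$. A transitive set has at
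least $n$ members, so $\nu\ge1$. If $|S|<n$, repeat a member of $S$ in new colours until there are $n$ colours.
We now have $n+t$ colours, where $0\le t<\kappa\nu$, and it suffices to find a rainbow perfect matching.

The first three claims deal with large $\nu$. The first combines the extremal matching of \cite{HW20} with the
argument of \cite{BVW78,Woo78} for partial transversals.

\begin{claim}\label{sqrt}
There is a light rainbow matching with $\nu$ blank cells and at least $n-t-\sqrt{2n}$ cells in all.
\end{claim}

\begin{proof}
Let $M$ be a largest light rainbow matching with $\nu$ blank cells. Let it miss the rows $r_1,\dots,r_h$ and the
columns $c_1,\dots,c_h$, and assume that $h>t$. We define sets $\varnothing=E_0\subseteq E_1\subseteq\dots\subseteq E_h$
of monochromatic cells of $M$. A colour is \emph{$i$-free} if it is not on $M\setminus E_i$. Form $E_i$ by adding
to $E_{i-1}$ each monochromatic $(r,c)\in M$ for which $(r_i,c)$ or $(r,c_i)$ is monochromatic with an
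$(i-1)$-free colour.

For each $i$-free colour $s$ there is a light rainbow matching $M_s\supseteq M\setminus E_i$ of size $|M|$ that
avoids $s$ and the lines $r_j,c_j$ with $j>i$. This follows by induction on $i$. If $s$ is on
$e\in E_i\setminus E_{i-1}$, and $e$ was added because of a cell $e'$ of colour $s'$, replace $e$ by $e'$ in $M_{s'}$.

Fix $i$. Let a blank cell score $2$, a monochromatic cell with an $(i-1)$-free colour score $1$, and any other
cell score $0$. On every line $\sum(2-w(e))=n-t$, and $n-\nu-h-|E_{i-1}|$ colours are not $(i-1)$-free. So $r_i$
and $c_i$ each have total score at least $\nu+h-t+|E_{i-1}|$.

For $(r,c)\in M$, consider the cells $(r_i,c)$ and $(r,c_i)$. If $(r,c)$ is blank, they score at most $2$ together.
Otherwise we could substitute both for $(r,c)$ in $M$ or in some $M_s$, contrary to the choice of $M$. If $(r,c)$
is monochromatic, then neither is blank, by the definition of $\nu$. So they score at most $2$ together, and they
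score $0$ unless $(r,c)\in E_i$. Finally, the cells $(r_i,c_j)$ and $(r_j,c_i)$ are not blank. They score $0$ when
$j\ge i$, or else one could be added to some $M_s$. Hence
\[2(\nu+h-t+|E_{i-1}|)\le2\nu+2|E_i|+2(i-1).\]
Summing over $i\le h-t$ gives $(h-t)^2/2\le|E_{h-t}|\le n$.
\end{proof}

The next proof frees colours in a way that tolerates forbidden sets, an idea used for example in \cite{KY18}.

\begin{claim}\label{move}
There is an absolute constant $K$ with the following property. Suppose that $t\le\eps n/100$. Let $M$ be a perfect
matching with some cells marked, whose unmarked cells are rainbow and have weight at most $2$. Suppose that at
least $\eps n/2$ unmarked cells are blank and at most $\eps n/100$ have weight $2$. Then we can replace at most $K$
cells of $M$, including any prescribed cell, by unmarked cells of weight at most $2$, so that we still have a
perfect matching whose unmarked cells are rainbow.
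\end{claim}

\begin{proof}
Relabel so that $M$ is the main diagonal, and let $(i_0,i_0)$ be the prescribed cell. Let $\chi(i)$ be the set of
colours of $(i,i)$ if this cell is unmarked, and the empty set otherwise. A \emph{move} on $I\subseteq[n]$ is a
rainbow perfect matching of $I\times I$ whose cells have weight at most $2$ and have no colour in
$\bigcup_{j\notin I}\chi(j)$. Its \emph{footprint} consists of $I$ and its colours. An index $i$ is
\emph{$k$-movable} if, for every set $F\not\ni i$ of at most $\sqrt n/k$ indices and colours, some move has a
footprint of size at most $k$ that contains $i$ and avoids $F$. Let $E_k$ be the set of indices $i$ that are
$k$-movable or have $\chi(i)=\varnothing$. Then $|E_k|\ge\eps n/2$.

Let $z$ be a large constant depending only on $\eps$. For constant $k$ and $k'=20zk$, we show that either $i_0$ is
$k'$-movable or $|E_{k'}|\ge1.1|E_k|$. The second outcome can occur only a bounded number of times in succession,
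so this proves the claim. Suppose that both fail, and write $|E_k|=\alpha n$. If $i$ is not $k'$-movable, fix a set
$F_i$ which shows this. Otherwise put $F_i=\varnothing$.

A cell is \emph{available} if it has weight at most $2$ and no colour in $\bigcup_{j\notin E_k}\chi(j)$. This union
has $\phi\le n-|E_k|+\eps n/100$ colours. On any line, at least $n-\phi$ cells avoid these colours, and at most
$(n+t-\phi)/3$ of those have weight $3$ or more. So each line has at least
\[\tfrac23(n-\phi)-\tfrac13t\ge\tfrac23|E_k|-\eps n/100\ge0.64\alpha n\]
available cells.

Take lists $Z_0,Z_1,Z_2$, each of $z$ independent uniformly random indices, and add $i_0$ to $Z_0$. Form a digraph
with an arc $ij$ whenever $i\in Z_l$, $j\in Z_{l+1}$ (subscripts modulo $3$) and $(i,j)$ is available. With positive
probability, the $3z+1$ indices are distinct and the following hold.
\begin{enumerate}[(i)]
\item Every vertex has in-degree and out-degree at least $0.6\alpha z$.
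\item At most $3.5\alpha z$ of the random indices are in $E_{k'}$.
\item No two arcs share a colour.
\item For each vertex $i$, the set $F_i$ contains none of the random indices. Also no arc, except possibly one
between $i$ and $i_0$, has a colour in $F_i$ or in $\chi(j)$ for an index $j\in F_i$.
\end{enumerate}
Indeed, (i) and (ii) hold with probability at least $1/2$ by Chernoff's bound, as $z$ is large. Each of the boundedly
many other conditions fails with probability $O(n^{-1/2})$. To see this for an arc, expose last a random end that is
not $i$ in (iv), or that is on only one of the two arcs in (iii), and recall that each colour occurs once on each line.

Let $C$ be a directed cycle through $i$, where either $i=i_0$ or $C$ avoids $i_0$. We show that $i$ is $k'$-movable.
Let $J$ be the set of indices $j$ off $C$ for which $\chi(j)$ contains a colour of $C$. Then $|J|\le2|C|$, each
$j\in J$ is $k$-movable, and $J$ avoids $F_i$ by (iv). For each $j\in J$ in turn, choose a move whose footprint has
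size at most $k$, contains $j$, and avoids $F_i$, the indices and colours of $C$, the rest of $J$ and the earlier
footprints. This is possible since $\sqrt n/k'+O(1)\le\sqrt n/k$. These moves and the arcs of $C$ together form a move.
Its footprint contains $i$, avoids $F_i$ and has size at most $(3+2k)(3z+1)\le k'$. By the choice of $F_i$, the index
$i$ is $k'$-movable.

In particular, $i_0$ is on no cycle. Take a source strong component from which $i_0$ can be reached, and a sink strong
component that can be reached from $i_0$. By (i), each has at least $0.6\alpha z$ vertices in each list. So all their
vertices lie on cycles, neither contains $i_0$, and the two components are distinct. This gives at least $3.6\alpha z$
random indices in $E_{k'}$, contradicting (ii).
\end{proof}

\begin{claim}\label{far}
If $\nu\ge\eps n$, then there is a rainbow perfect matching.
\end{claim}

\begin{proof}
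Extend the matching in Claim~\ref{sqrt} to a perfect matching by adding $h\le t+\sqrt{2n}$ marked cells. Remove the
marked cells by at most $h$ applications of Claim~\ref{move}. Its hypotheses hold throughout, since $Kh\le\eps n/100$.
\end{proof}

From now on $\nu<\eps n$. Fix a blank matching $M_0$ of size $\nu$, and $\nu$ \emph{cover lines} containing all blank
cells. Each cell of $M_0$ is on exactly one cover line, and each cover line contains one cell of $M_0$. By symmetry, we
may assume that the number $b$ of cover columns is at most $\nu/2$. The \emph{core} is the set of cells on no cover line.
No core cell is blank. The sum of $w(e)-1$ over the core cells of a row is at most $t+b$, and for a column it is at most
$t+\nu$. In particular,
\begin{equation}\label{e:excess}
\sum_{e\text{ in the core}}(w(e)-1)\le(t+b)n\le\nu n.
\end{equation}
Call a colour \emph{poor} if it is on at least $\delta n/2$ polychromatic core cells, and \emph{rich} otherwise. As
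$w\le2(w-1)$ for $w\ge2$, there are at most $4\nu/\delta$ poor colours.

If some line missed by $M_0$ contains a blank cell, \emph{reserve} one such line. Extend $M_0$ greedily to a rainbow
matching $M_1$ that avoids any reserved line, in two stages. First add monochromatic cells with poor colours for as long
as possible, and let $D$ be the number of poor colours then unused. Next add cells of weight $2$ with both colours poor
for as long as possible, and let $d$ be the number of these cells. We have $|M_1|\le\nu+4\nu/\delta\le\delta n/20$. Put
$N=n-|M_1|$. The number of rich colours is $N+\sigma$, where
\[\sigma=t+\nu-D+d\le t+\nu.\]

\begin{claim}\label{spare}
$\sigma\ge0.09\nu$.
\end{claim}

\begin{proof}
Every colour has at least $(1-\delta)n$ cells whose lines are unreserved and missed by $M_1$. Such cells lie in the core.
By the first greedy stage, such a cell $e$ has at most $2(w(e)-1)$ of the $D$ colours above. By both stages, it has at most
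$\frac32(w(e)-1)$ of the $D-2d$ poor colours missing from $M_1$. So \eqref{e:excess} gives
\[(1-\delta)D\le2(t+b),\qquad(1-\delta)(D-2d)\le\tfrac32(t+b).\]
Averaging, $D-d\le1.8(t+b)$. Hence $\sigma\ge0.1\nu-0.8t\ge0.09\nu$.
\end{proof}

\begin{claim}\label{near}
There is a rainbow perfect matching, unless $t=0$, $\nu=2$ and no line is reserved.
\end{claim}

\begin{proof}
Let $H$ be the hypergraph whose parts are the $N$ rows missed by $M_1$, the $N$ columns missed by $M_1$, and
$N+\min(\sigma,3)$ rich colours. Its edges are given by the monochromatic cells on these lines with these colours. It is
linear. A line has degree at least $N-2(t+\nu)-4\nu/\delta$, and a colour has degree at least $n-2|M_1|-\delta n/2$. Both
exceed $(1-\delta)N$. The same bounds hold if we add one or two lines that are not cover lines.

If $\sigma\ge3$, apply Theorem~\ref{t:hyp} with $x,x'$ any two colours of $H$ and $T$ the set of all its colours. The
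resulting matching completes $M_1$. So assume that $\sigma\le2$. By Claim~\ref{spare} we have $\sigma\ge1$ and $\nu\le22$,
whence $t=0$. Thus a line has a blank cell if and only if it has a polychromatic cell. Passing from a blank cell to a
polychromatic cell in its row, and then to a blank cell in that column, shows that $\nu\ge2$.

Suppose that $D\ge1$. One of the $D$ colours shows that at least $(1-\delta)n$ rows of $H$, and as many columns, have a
polychromatic cell and hence a blank cell. So some cover column $c_1$ is blank in a set $T$ of at least $N/25$ rows of $H$.
Also some cover row $r_2$ is blank in a column $x$ of $H$. Let $(r_1,c_1)$ and $(r_2,x')$ be the cells of $M_0$ on these two
cover lines. They are distinct, and $r_1,x'$ are not cover lines. Add $r_1$ and $x'$ to $H$, and keep exactly $N+1$ colours.
Theorem~\ref{t:hyp} gives a matching that covers all lines of $H$ except a row $r\in T$ and a column $c\in\{x,x'\}$. Add it
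to $M_1$, and replace $(r_1,c_1)$ and $(r_2,x')$ by the blank cells $(r,c_1)$ and $(r_2,c)$.

Finally, suppose that $D=0$. Then $\sigma=\nu=2$. If a line $x$ is reserved, it has a blank cell on some cover line $\lambda$.
Let $x'$ be the other line through the cell of $M_0$ on $\lambda$. Add $x'$ to $H$ and apply Theorem~\ref{t:hyp}, with $T$ the
set of colours. The resulting matching covers all lines of $H$ except one of $x,x'$. That line meets $\lambda$ in a blank cell,
which we use as the cell of $M_1$ on $\lambda$.
\end{proof}

In the remaining case, write $M_0=\{(r_1,c_1),(r_2,c_2)\}$. There are $n$ colours, and every line other than $r_1,r_2,c_1,c_2$
consists of monochromatic cells. Deleting these four lines leaves an $(n-2)\times(n-2)$ array $L$ of colours. Each colour is
missing from at most two rows and at most two columns of $L$. Any rainbow perfect matching of $L$ completes $M_0$.

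An \emph{exchange} consists of two rainbow matchings of size $4$ in $L$ that use the same lines and have exactly three colours
in common. These are the colour switchers of \cite{Mon23}, where their connection with groups is also discussed.

\begin{claim}\label{group}
Either $L$ has a rainbow perfect matching, or $L$ is a subarray of the Cayley table of a group of order $n$.
\end{claim}

\begin{proof}
Suppose that there is an exchange, and let $x,x'$ be its two unshared colours. Deleting its lines and its three shared colours
leaves $n-6$ rows, $n-6$ columns and $n-3$ colours. Theorem~\ref{t:hyp} gives a rainbow matching on all these lines that avoids
$x$ or $x'$, and one half of the exchange completes it. So assume that there is no exchange.

For distinct rows $r,r'$, let $\tau(r,r')$ be the set of the $n-2$ pairs $(L(r,c),L(r',c))$. Suppose that $r,r',\rho,\rho'$ are
distinct, and that $\tau(r,r')$ and $\tau(\rho,\rho')$ share a pair $(p,q)$, arising from columns $c$ and $\gamma$ respectively.
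All but $O(1)$ colours $s$ occur as $s=L(r,c')=L(\rho,\gamma')$ with $c,c',\gamma,\gamma'$ distinct and with $s$, $v=L(r',c')$ and
$v'=L(\rho',\gamma')$ outside $\{p,q\}$. The matchings
\[\{(r,c),(\rho',\gamma),(\rho,\gamma'),(r',c')\}\quad\text{and}\quad\{(\rho,\gamma),(r',c),(r,c'),(\rho',\gamma')\}\]
are then rainbow, with colours $p,q,s,v$ and $p,q,s,v'$. So $v=v'$, and the two sets $\tau$ share $n-O(1)$ pairs.

Each ordered pair of distinct colours lies in $\tau(r,r')$ for at least $n-6$ row pairs $(r,r')$, and each row is in at most two
of these. By passing through a third row pair, we see that any two sets $\tau$ that meet share $n-O(1)$ pairs, even if their rows
are not distinct. So meeting is an equivalence relation on row pairs. Two members of a class have different first rows and
different second rows. Hence a class has between $n-6$ and $n-2$ members.

Let $g$ be the union of the sets $\tau$ in a class. Each element of $g$ lies in at least $n-6$ of them, so any two elements lie in
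a common one. Also, every colour occurs in the first row of some member. Hence $g$ is a permutation of the colours. Let $G$ consist
of these permutations and the identity. For any colours $p,q$, exactly one member of $G$ sends $p$ to $q$.

Let $g,g'\in G$. For all but $O(1)$ rows $r$, there are rows $r',r''$ with $L(r',\cdot)=gL(r,\cdot)$ and
$L(r'',\cdot)=g'L(r',\cdot)$. So $g'g$ agrees with a member of $G$ on the colours of each such row $r$. Any two of these rows share
a colour, and together they contain all colours. Thus $g'g\in G$, and $G$ is a group acting regularly on the colours. Every row of
$L$ is the image of the first row under an element of $G$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
By Claims~\ref{far}, \ref{near} and \ref{group}, we may assume that $L$ is a subarray $A\times B$ of the Cayley table of a group $G$
of order $n$, and that $L$ has no transversal. M\"uyesser and Pokrovskiy \cite[Thm~1.5]{MP25} proved that a sufficiently large square
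subarray $A\times B$ of a Cayley table has a transversal except in two cases. In the first, $A$ and $B$ are cosets of a subgroup. In
the second, $A$ and $B$ are translates of $E\setminus\{a_1,a_2\}$ and $E\setminus\{b_1,b_2\}$, for a subgroup $E\cong\mathbb Z_2^k$
with $a_1+a_2=b_1+b_2\ne0$. The first case is impossible, as $n-2$ does not divide $n$. So $G=\mathbb Z_2^k$, and we may write
$A=G\setminus\{a_1,a_2\}$ and $B=G\setminus\{b_1,b_2\}$ with $a_1+a_2=b_1+b_2$.

For $y\in B$, the cell $(r_2,y)$ has colour $a_1+y$ or $a_2+y$. Name $a_1,a_2$ so that $a_2+y$ occurs for at least half of the columns
$y$. Likewise, assume that $(x,c_2)$ has colour $x+b_2$ for at least half of the rows $x\in A$. Translate the labels so that
$a_1=b_1=0$ and $a_2=b_2=a$. Choose such a row $x$ and such a column $y$ with $x,a,y$ linearly independent. Identify $G$ with the
additive group of $\mathbb F_{2^k}$ so that $x=1$, $a=\omega$ and $y=\omega^2$, where $\omega$ is a primitive element.

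Take the cells $(g,\omega g)$ of $L$ for $g\notin\{0,1,\omega\}$, together with $(x,c_2)$, $(r_2,y)$ and the blank cell $(r_1,c_1)$.
They form a perfect matching. Its colours are $(1+\omega)g$ for $g\ne0$, each occurring once, so it is rainbow.
\end{proof}

\begin{corollary}\label{cy:main}
Let $n$ be sufficiently large.
\begin{enumerate}[(i)]
\item A set of at most $n$ permutations in $\sym_n$ has covering radius at most $n-2$ if and only if it is the set of rows of a latin
square with no transversal.
\item We have $n\le f(n,2)\le n+3$, and $f(n,2)=n$ if $n$ is even.
\item If $n$ is odd, then $f(n,2)>n$ if and only if every latin square of order $n$ has a transversal.
\end{enumerate}
\end{corollary}

\begin{proof}
If $|S|\le n$ and $\crad(S)\le n-2$, then Theorem~\ref{t:lower} gives $|S|=n$ and $\nu(S)=0$. So every cell is monochromatic, which
means that $S$ is the set of rows of a latin square. For such a set, rainbow perfect matchings correspond to transversals. This proves
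(i). The rest follows from (i), Theorem~\ref{t:upper} and the fact that cyclic groups of even order have no transversal.
\end{proof}

For large $n$, therefore, the only part of Conjecture~\ref{cj:KS} left open is Conjecture~\ref{c:Ryser} itself. If that conjecture
holds, then $f(n,2)\in\{n+1,n+2,n+3\}$ for all large odd $n$.

\end{document}
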